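\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Optimal Stability of Latin Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Latin squares, partial latin squares, completions, stability, trades}

\begin{document}

\begin{abstract}
Must a nearly full partial latin square be close to a latin square? We show that it must, and determine the rate. Every partial latin square of order $n$ with at most $m$ blank cells, where $2n\le m\le n^2$, becomes completable after erasing $O\big(m\log n/\log(m/n)\big)$ entries. This is best possible up to a constant factor whenever $m\ge n\log n$. In particular, $O(m)$ erasures suffice when $m\ge n^{1+\gamma}$ for a fixed $\gamma>0$.

As an application, we show that for every $\epsilon<\frac12$ there is a $\delta>0$ with the following property: every $\epsilon$-dense partial latin square with $m\le\delta n^2$ entries has a completion within $O(m+n^{3/2})$ cells of \emph{any} given latin square. The constant $\frac12$ is best possible. Bartlett constructed completions near one specially built square, for $\epsilon<\frac1{12}$.
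\end{abstract}

\maketitle

\section{Introduction/History}

A \textbf{partial latin square} of order $n$ is an $n\times n$ array whose cells are blank or hold one of the symbols $1,\dots,n$, with no symbol repeated in a row or column. It is a \textbf{latin square} if no cell is blank, and it is \textbf{completable} if it is contained in a latin square of the same order. Completion can fail badly. In the square below, not one blank cell can be filled.
\[
\begin{array}{|c|c|c|c|}
\hline 1&2&~&~\\ \hline 2&1&~&~\\ \hline ~&~&3&4\\ \hline ~&~&4&3\\ \hline
\end{array}
\]

Deciding completability is NP-complete \cite{Col}, and the classical results concern special families.
\begin{itemize}
\item A partial latin square whose rows are each full or empty is completable (Hall \cite{Hall}).
\item So is one whose entries lie within $s$ rows and $t$ columns, where $s+t\le n$ (Ryser \cite{Ry}).
\item So is one with fewer than $n$ entries (Smetaniuk \cite{Sm}).
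\end{itemize}

A partial latin square is \textbf{$\epsilon$-dense} if it uses each row, column and symbol at most $\epsilon n$ times. Daykin and H\"aggkvist \cite{DH} conjectured that $\frac14$-dense squares are completable. Following Chetwynd and H\"aggkvist \cite{CH} and Gustavsson \cite{Gu}, Bartlett \cite{Ba} proved the following.

\begin{thm}[Bartlett]
If $\epsilon<\frac1{12}$ and $\delta<(1-12\epsilon)^2/10409$, then every $\epsilon$-dense partial latin square with at most $\delta n^2$ entries is completable.
\end{thm}

For large $n$ and without the condition on $\delta$, the admissible density has since reached $\frac1{25}-o(1)$ \cite{BKLOT,BD}, $\frac2{25}$ \cite{YF}, $\frac15-o(1)$ \cite{HC} and $0.231$ \cite{ABLP}. The last of these adapts Delcourt and Postle's proof \cite{DP} of Nash-Williams' conjecture.

Bartlett's proof is a repair process. It starts from a latin square with very many $2\times2$ subsquares, writes in the desired entries, and mends the damage with a bounded number of changes per entry. A typical latin square has no such supply of subsquares. In this paper we ask how well an \emph{arbitrary} square can be repaired.

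\begin{defn}
The \textbf{repair number} $\rho(Q)$ of a partial latin square $Q$ is the least number of entries that must be erased to make $Q$ completable.
\end{defn}

The results above say little about $\rho(Q)$ when $Q$ is nearly full. The closest tool that we know of is Keevash's decomposition theorem for typical multipartite graphs \cite{Ke2}, which one could apply after erasing entries at random. That theorem needs the blank cells to be evenly spread, and their density to be smaller than a large power of the density of the erased cells. We make no assumption on the blank cells, and obtain the correct order of magnitude.
\begin{itemize}
\item If $Q$ has at most $m$ blank cells, where $2n\le m\le n^2$, then
\[
\rho(Q)=O\!\left(\frac{m\log n}{\log(m/n)}\right)
\]
(Theorem \ref{upper}).
\item For every $m$ between $n\log n$ and $n^2$, this order is attained (Theorem \ref{lower}). So a bound linear in $m$ holds for $m\ge n^{1+\gamma}$, but fails if $m\ge n\log n$ and $m=n^{1+o(1)}$.
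\item The distance from any array to the nearest latin square can be estimated, up to a constant factor and an additive $O(n^{1+\gamma})$, by inspecting its rows and columns one at a time (Corollary \ref{arrays}).
\item Bartlett's repair process can be carried out from every latin square, at a cost of $O(1)$ changes per entry plus $O(n^{3/2})$. For small enough $\delta$, it works for all $\epsilon<\frac12$, and this constant is optimal (Theorem \ref{complete}).
\end{itemize}
We do not settle the Daykin--H\"aggkvist conjecture, and we do not determine the worst repair number when $m<n\log n$.

The upper bound is proved as follows.
\begin{enumerate}
\item We move the blank cells around until they are evenly spread.
\item We give up a small random set of rows, and make their column--symbol pairs available to the other rows. These pairs form an expander.
\item We use short cycles in this expander to fill all the other rows at once.
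\item We refill the rows that were given up, using Hall's theorem.
\end{enumerate}
For the lower bound, we view a repair as a triangulated surface and count such surfaces by genus.

Several ingredients are borrowed. The expansion of random rows is a form of the Alon--Roichman theorem \cite{AR}; see Christofides and Markstr\"om \cite{CM} for latin squares. Pruning an expander is a standard device, and Haxell's matching theorem has been used to find disjoint paths in expanders, for instance in \cite{BHHS}. Trades have long been viewed as surfaces; see \cite{CL}. The end of Section 4 is a simple case of the cover-down method of \cite{BKLOT}.

\section{The Proof}

Logarithms are natural. We call the rows, columns and symbols \textbf{lines}, of three \textbf{kinds}, and regard them as the vertices of $K_{n,n,n}$. A partial latin square $Q$ is then a set of edge-disjoint triangles, its \textbf{entries}, and $\rho(Q)$ is the minimum of $|Q\setminus L|$ over latin squares $L$. The \textbf{leave} of $Q$ is the graph of uncovered edges.

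The \textbf{deficiency} $d(v)$ of a line $v$ is $n$ minus the number of entries containing $v$. Thus the leave has $d(v)$ edges from $v$ to each of the other two kinds. The line is \textbf{full} if $d(v)=0$.

In Section 4 we will need to protect some entries. Call a partial latin square $F$ \textbf{$\eta$-tame} if each line is either full in $F$ or lies in at most $\eta n$ entries of $F$. Call it \textbf{tame} if it is $\frac1{100}$-tame. For Theorem \ref{upper}, the reader may take both $F$ and the set $U$ below to be empty.

Our first lemma spreads out the blank cells.

\begin{lem}\label{spread}
Let $F\subseteq Q$ be partial latin squares, where $F$ is tame and $Q$ has at most $m$ blank cells, $m\geq 1$. Let $U$ be a set of at most $n/100$ lines, and put $D=\lceil 200m/n\rceil+1$. Then there is a partial latin square $Q'\supseteq F$ with $|Q\setminus Q'|\le 9m$, in which every deficiency is at most $D$ and every line of $U$ is full.
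\end{lem}

\begin{proof}
Give the lines of $U$ the quota $0$, and all other lines the quota $D$. The total amount by which deficiencies exceed their quotas is at most $3m$. We describe a move that lowers this total, erases at most three entries, and increases the number of blank cells by at most one. Repeating the move proves the lemma.

Throughout, there are at most $4m$ blank cells. Call a line \emph{busy} if it is in $U$ or has deficiency at least $D-1$. At most $n/100+4m/(D-1)\le 0.03n$ lines of each kind are busy.

Let $v$ exceed its quota. Choose uncovered edges $va$ and $vb$, with $a$ and $b$ of different kinds. None of $v,a,b$ is full, so each lies in at most $0.01n$ entries of $F$.

Suppose first that $d(v)\le n/2$. There are at least $n/2$ entries $\{v,a',b'\}$, where $a'$ has the kind of $a$. For each, let $e_1$ and $e_2$ be the entries covering $ab'$ and $a'b$, if these exist, and let $z_1$ and $z_2$ be their third lines. Each of $a',b',z_1,z_2$ determines the entry $\{v,a',b'\}$. We choose that entry so that the following hold.
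\begin{itemize}
\item None of $\{v,a',b'\},e_1,e_2$ is in $F$. This excludes at most $0.03n$ choices.
\item None of $a',b',z_1,z_2$ is busy. This excludes at most $0.12n$ choices.
\end{itemize}
Erase $\{v,a',b'\}$, $e_1$ and $e_2$, and insert $\{v,a,b'\}$ and $\{v,a',b\}$. Then $d(v)$ drops by one. Only the deficiencies of $a',b',z_1,z_2$ can rise, each by at most two, so these lines stay within their quotas.

If $d(v)>n/2$, there are more than $n/2$ choices of $b$. Take one for which the entry covering $ab$, if there is one, is not in $F$ and has a third line that is not busy. Erase that entry and insert $\{v,a,b\}$.
\end{proof}

Next, we show that an expander still has short cycles through most vertices after it has been damaged. Write $e(A,B)$ for the number of arcs from $A$ to $B$ in a digraph.

\begin{lem}\label{prune}
Let $n\ge20$ and $0<\lambda\le t/20$. Let $\Gamma$ be a digraph on at most $n$ vertices, with all in- and out-degrees at least $0.9t$, such that
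\begin{equation}\label{mix}
e(A,B)\le \frac tn|A||B|+\lambda\sqrt{|A||B|}
\end{equation}
for all vertex sets $A,B$.
\begin{enumerate}
\item For any set $Z_0$ of vertices and any set $Z_1$ of arcs, there is a vertex set $Y\supseteq Z_0$ with $|Y|\le 80|Z_0|+800|Z_1|/t$, such that all in- and out-degrees of $\Gamma-Y-Z_1$ are at least $0.7t$.
\item Let $h$ be a positive integer with $(t/(10\lambda))^{2h}\ge n$. In a subdigraph of $\Gamma$ with all in- and out-degrees at least $0.6t$, every vertex lies on a directed cycle of length at most $2h$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Start with $Y=Z_0$. Repeatedly add a vertex to $Y$ if more than $0.2t$ of its out-arcs, or more than $0.2t$ of its in-arcs, lie in $Z_1$ or have their other end in $Y$. When this stops, the degree condition holds.

Over the whole process, an arc of $Z_1$ is counted at most twice and any other arc at most once. So, as long as $|Y|\le n/10$,
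\[
0.2t\,(|Y|-|Z_0|)\le 2|Z_1|+e(Y,Y)\le 2|Z_1|+0.15t|Y|.
\]
This gives $|Y|\le y_0:=4|Z_0|+40|Z_1|/t$. If the final set is larger than $n/10$, it follows that $y_0\ge\lfloor n/10\rfloor\ge n/20$. In either case $|Y|\le20y_0$.

(2) Let $A$ be a nonempty set with out-neighborhood $B$ in the subdigraph. Then $e(A,B)\ge0.6t|A|$. By \eqref{mix}, either $|B|>n/2$ or $|B|\ge(t/(10\lambda))^2|A|$. Hence, for any vertex $v$, there is an $i$ with $1\le i\le h$ such that more than $n/2$ vertices can be reached from $v$ by walks of length $i$. The same holds for walks into $v$. Therefore $v$ lies on a closed walk of positive length at most $2h$, and a shortest such walk is a cycle.
\end{proof}

We need two known results. The second is a special case of the matrix Bernstein inequality.

\begin{thm}[Haxell \cite{Hax}]\label{haxell}
For each $i$ in a finite index set, let $\mathcal H_i$ be a family of sets of size at most $k$. Suppose that for every nonempty set $I$ of indices and every set $Z$ with $|Z|\le(2k-1)(|I|-1)$, some member of $\bigcup_{i\in I}\mathcal H_i$ avoids $Z$. Then one can choose pairwise disjoint sets, one from each $\mathcal H_i$.
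\end{thm}

\begin{thm}[see Tropp \cite{Tr}]\label{bern}
Let $A_1,\dots,A_n$ be real $n\times n$ matrices of operator norm at most $1$. Let $\xi_1,\dots,\xi_n$ be independent Bernoulli variables of mean $t/n$. Then, for all $\lambda>0$,
\[
\Pr\Big(\Big\|\sum_r(\xi_r-t/n)A_r\Big\|\ge\lambda\Big)\le 2n\exp\Big(-\frac{\lambda^2}{2t+2\lambda/3}\Big).
\]
\end{thm}

For $2n\le m\le n^2$, set
\[
D=\lceil 200m/n\rceil+1,\qquad h=\Big\lceil\frac{2\log n}{\log D}\Big\rceil,\qquad t=10^6Dh.
\]
Since $nD\le201m$ and $h\le3\log n/\log(m/n)$, we have
\begin{equation}\label{tbound}
tn\le 10^9\,\frac{m\log n}{\log(m/n)}.
\end{equation}
The following lemma carries out the repair.

\begin{lem}\label{main}
Let $F\subseteq Q$ be partial latin squares, where $F$ is tame and $Q$ has at most $m$ blank cells. Suppose that $t\le n/20$. Then there are a latin square $L$ and a set $T$ of at most $2t$ rows, none of them full in $F$, such that
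\begin{itemize}
\item $|Q\setminus L|\le3tn$, and
\item $L$ contains every entry of $F$ whose row is not in $T$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{spread}, at the cost of $9m$ erasures, we may assume that every deficiency in $Q$ is at most $D\le0.01n$. Call a line \emph{open} if it is not full in $F$. Every open line lies in at least $0.98n$ entries of $Q\setminus F$, and all three lines of such an entry are open.

\smallskip\noindent\textbf{Choosing the rows.}
Put each open row into $T$ independently with probability $t/n$. Call the entries of $Q\setminus F$ in these rows \emph{free}.

For each open row $z$, define a digraph $\Gamma_z$ whose vertices are the entries of $Q\setminus F$ in row $z$. Draw an arc from $(z,c,s)$ to $(z,c',s')$ if the edge $cs'$ is covered by a free entry. Distinct arcs of $\Gamma_z$ come from distinct free entries, and we identify each arc with its entry.

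Put $\lambda=3\sqrt{t\log n}$. Since $\log D\le\sqrt D$, we have $t\ge10^6\sqrt D\log n$. Therefore
\[
\lambda\le t/20\qquad\text{and}\qquad (t/(10\lambda))^{2h}\ge D^{h/2}\ge n.
\]
We claim that, with positive probability, $|T|\le2t$ and every $\Gamma_z$ satisfies the hypotheses of Lemma \ref{prune}.

Let $A_r$ be the column--symbol incidence matrix of the entries of $Q\setminus F$ in row $r$. It has norm at most $1$, and $\sum_rA_r$ is a $0$--$1$ matrix. By Theorem \ref{bern}, with probability at least $1-2n^{-2}$, any $a$ columns and $b$ symbols span at most $\frac tn ab+\lambda\sqrt{ab}$ free entries. This gives \eqref{mix} for all $z$.

Now take a vertex $(z,c,s)$ of $\Gamma_z$. At least $0.96n$ entries of $Q\setminus F$ in column $c$ have the same symbol as some vertex of $\Gamma_z$, and these entries lie in distinct open rows. By Chernoff's bound, the out-degree of our vertex is less than $0.9t$ with probability at most $e^{-t/600}$. The same holds for its in-degree. Finally, $|T|>2t$ has probability at most $e^{-t/3}$. A union bound proves the claim, and we fix such a $T$.

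\smallskip\noindent\textbf{The moves.}
Let $z\notin T$, and let $(z,c_1,s_1),\dots,(z,c_j,s_j)$ be a directed cycle of $\Gamma_z$. To \emph{rotate} this cycle, erase its $j$ vertices and its $j$ arcs from $Q$, and insert the entries $(z,c_i,s_{i+1})$, with indices modulo $j$. Row $z$ keeps the same filled cells and the same symbols, and each edge $c_is_i$ becomes uncovered.

In each row $r\notin T$, pair the blank cells with the missing symbols in any way. Call the resulting triples $(r,c,s)$ \emph{demands}. Each line lies in at most $D$ demands. A \emph{patch} for $(r,c,s)$ consists of
\begin{itemize}
\item an entry $(r,c',s')\in Q\setminus F$, such that $cs'$ and $c's$ are covered by entries $e_1,e_2\in Q\setminus F$ in rows $z_1,z_2\notin T$; and
\item for $i=1,2$, a directed cycle of $\Gamma_{z_i}$ through $e_i$ of length at most $2h$, where no entry is used by both cycles.
\end{itemize}
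Note that $e_1\ne e_2$ and $z_1,z_2\ne r$, because $rc$ and $rs$ are uncovered. A patch uses at most $8h+1$ entries.

To apply a patch, rotate both cycles, erase $(r,c',s')$, and insert $(r,c,s')$ and $(r,c',s)$. Row $r$ gains one entry, and the other rows outside $T$ keep their number of entries. Each edge of an inserted entry is $rc$, or $rs$, or an edge of an entry used by the patch. Consequently, disjoint patches for different demands can be applied together.

\smallskip\noindent\textbf{Finding disjoint patches.}
We verify the hypothesis of Theorem \ref{haxell}. Let $I$ be a nonempty set of demands, and let $Z$ be a set of at most $18h|I|$ entries.

For each open row $z\notin T$, apply Lemma \ref{prune}(1) to the vertices and arcs of $\Gamma_z$ that lie in $Z$, obtaining a set $Y_z$. The union $Y$ of these sets satisfies
\[
|Y|\le 80|Z|+800n|Z|/t\le880n|Z|/t.
\]
The number of lines that lie in more than $0.1n$ entries of $Y$ is therefore at most
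\[
30|Y|/n\le 26400\cdot18h|I|/t<|I|/D.
\]
So some demand $(r,c,s)\in I$ contains none of these lines. We choose $(r,c',s')$ from the at least $0.98n$ entries of $Q\setminus F$ in row $r$, subject to the following.
\begin{itemize}
\item It is not in $Y$. This excludes at most $0.1n$ choices.
\item The edge $cs'$ is covered by an entry $e_1$ that is outside $F$, outside $Y$, and in a row outside $T$. This excludes at most $D+0.01n+0.1n+2t\le0.22n$ choices.
\item The same holds for $c's$, with an entry $e_2$. This excludes at most $0.22n$ choices.
\end{itemize}
Such a choice exists, and it is not in $Z$ because it is not in $Y$.

Delete $e_2$, if present, from the pruned digraph $\Gamma_{z_1}$, and use Lemma \ref{prune}(2) to find a cycle through $e_1$. Then delete the at most $4h$ entries of this cycle from the pruned digraph $\Gamma_{z_2}$, and find a cycle through $e_2$. In both applications, all degrees are at least $0.7t-4h\ge0.6t$. We have found a patch that avoids $Z$.

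By Theorem \ref{haxell}, there are pairwise disjoint patches for all the demands. Apply them. No entry of $F$ is erased, and every row outside $T$ becomes full. Now empty the rows of $T$ and refill them by Hall's theorem, obtaining $L$. The total number of erasures is at most $9m+(8h+1)nD+2tn\le3tn$.
\end{proof}

Our main theorem follows at once.

\begin{thm}\label{upper}
Let $2n\le m\le n^2$. Every partial latin square $Q$ of order $n$ with at most $m$ blank cells satisfies
\[
\rho(Q)\le 2\cdot10^{10}\,\frac{m\log n}{\log(m/n)}.
\]
\end{thm}

\begin{proof}
If $t\le n/20$, then $\rho(Q)\le3tn$ by Lemma \ref{main} with $F$ empty. Otherwise $\rho(Q)\le n^2\le20tn$. Now use \eqref{tbound}.
\end{proof}

\begin{cor}\label{arrays}
Fix $\gamma>0$. Let $A$ be any $n\times n$ array filled with the symbols $1,\dots,n$. Count the symbols missing from each row and each column, and let $m$ be the total. Then the distance from $A$ to the nearest latin square is at least $m/2$ and at most $O_\gamma(m+n^{1+\gamma})$.
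\end{cor}

\begin{cor}
Every latin square of order $n-1$ or $n+1$ shares all but $O(n\log n)$ of its entries with some latin square of order $n$.
\end{cor}

\begin{proof}
For the first corollary, changing one cell changes $m$ by at most $2$, which gives the lower bound. Blanking at most $m$ cells turns $A$ into a partial latin square. Apply Theorem \ref{upper} with $\max\{m,n^{1+\gamma},2n\}$ in place of $m$; if this exceeds $n^2$, the bound is trivial.

For the second, add or delete one line of each kind. This gives a partial latin square of order $n$ with at most $2n$ blank cells.
\end{proof}

\section{The Lower Bound}

Our examples come from deleting a few lines of a random latin square. We use the following result.

\begin{thm}[Keevash \cite{Ke}; Jain and Pham \cite{JP}]\label{spreadness}
There is a constant $K\geq 1$ such that, for every $N$, some random latin square $L$ of order $N$ satisfies $\Pr(S\subseteq L)\le(K/N)^{|S|}$ for every set $S$ of triples.
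\end{thm}

A \textbf{map} is a graph, possibly with multiple edges, embedded in a closed orientable surface so that all faces are discs. We include a proof of the following standard estimate.

\begin{lem}\label{maps}
Up to isomorphism, there are at most $72^ee^{2g}$ connected maps of genus $g$ with $e\ge1$ edges.
\end{lem}

\begin{proof}
Choose a spanning tree of the graph, and a spanning tree of the dual that uses none of its edges. By Euler's formula, exactly $2g$ edges are in neither tree.

Walk once around the first tree. We pass both sides of each of its edges and both ends of each other edge, so there are $2e$ positions in all. Record which of the three classes of edge occurs at each position. The map is then determined by how the positions are paired.

There are at most $(2e)^{2g}$ pairings for the $2g$ leftover edges. The pairing for the first tree is noncrossing, so it is determined by one bit per position. These two classes together form a map with one face. The remaining edges are noncrossing chords of that face, so again one bit per position suffices. The total is at most $6^{2e}(2e)^{2g}\le72^ee^{2g}$.
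\end{proof}

\begin{thm}\label{lower}
Let $n$ be sufficiently large and $n\log n\le m\le n^2$. Then some partial latin square $Q$ of order $n$ with at most $m$ blank cells satisfies
\[
\rho(Q)\ge\frac1{4000}\cdot\frac{m\log n}{\log(m/n)}.
\]
\end{thm}

\begin{proof}
\textbf{Case 1: $\log n/\log(m/n)\le200$.}
Let $a=\lfloor\sqrt m/4\rfloor\le n/4$. By Ryser's theorem, some latin square of order $n$ has a subsquare of order $2a$. Empty this subsquare. Then fill its two diagonal $a\times a$ blocks with latin squares on complementary halves of its symbols, as in the example in Section 1.

The result $Q$ has $2a^2$ blank cells, and every symbol already occurs in the row or the column of each of them. So filling any blank cell forces an erasure. One erasure serves at most two blank cells, one in its row and one in its column. Hence $\rho(Q)\ge a^2\ge m/20$, which suffices.

\smallskip\noindent\textbf{Case 2: $\log n/\log(m/n)>200$.}
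In this case, put
\[
D=\lfloor m/n\rfloor,\qquad u_0=\frac{m\log n}{100\log D}\ge2m.
\]
Let $L$ be the random latin square of order $n+D$ from Theorem \ref{spreadness}. Delete the last $D$ lines of each kind, together with all entries containing them, and call the result $Q$. Each deleted symbol occurs between $n-D$ and $n$ times in the remaining cells. So the number $b$ of blank cells of $Q$ lies between $m/4$ and $m$. The $3b$ edges of the leave of $Q$ lie in distinct entries of $L$, each with a deleted third line.

We show that $\rho(Q)+b>u_0$ with positive probability. This gives $\rho(Q)\ge u_0/2$, which suffices.

Suppose that a latin square $L'$ of order $n$ has $|Q\setminus L'|+b\le u_0$. Call the triangles of $L'\setminus Q$ \emph{new}, and those of $Q\setminus L'$ \emph{old}. There are at most $u_0$ new triangles. Their edges are exactly the edges of the old triangles together with the edges of the leave.

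Take disjoint copies of all these triangles, and glue new to old along common edges. This gives a surface with $3b$ boundary edges, each of whose vertices is labeled by a line. It is orientable: orient the new triangles in the order row, column, symbol, and the old ones in the opposite order. Discard the components without boundary, and cap each boundary circle with a disc.

Suppose that the resulting map has $u\le u_0$ new faces, $\kappa$ components and total genus $g$. It has $3u$ edges, $u-b$ old faces and at least $\kappa$ caps. By Euler's formula, its number $V$ of vertices satisfies
\[
V\le u+b+\kappa-2g.
\]

We count the possible labeled maps with given $b,u,\kappa,g$. List the components in some order. There are $e^{O(u)}$ ways to divide the edges and the genus among them. By Lemma \ref{maps}, there are then at most $72^{3u}(3u)^{2g}$ choices of maps. There are $e^{O(u)}$ ways to mark the faces as new, old or caps, and at most $(3n)^V$ labelings. The labeled components are distinct, because their boundary edges are. So each labeled map has been counted $\kappa!$ times. For an absolute constant $C$, their number is therefore at most
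\[
C^u(3u)^{2g}\,n^{u+b+\kappa-2g}/\kappa!.
\]

For a given labeled map to arise, $L$ must contain its $u-b$ old triangles, and must complete each of its $3b$ boundary edges with a deleted line. These are $u+2b\le3u$ distinct entries. By Theorem \ref{spreadness}, the probability of this is at most $D^{3b}K^{3u}n^{-u-2b}$. Summing over $\kappa$, the contribution of $(b,u,g)$ is at most
\[
e^n\,(CK^3)^u\,D^{3b}\,(3u/n)^{2g}\,n^{-b}.
\]
Since $D\ge\log n-1$ and $n$ is large, we have $CK^3\le D$ and $3u/n\le D^2$. Also $b\le u$ and $2g\le3u$. So the contribution is at most
\[
e^nD^{10u_0}n^{-m/4}=e^n\,n^{m/10-m/4}.
\]
There are $O(n^6)$ triples $(b,u,g)$, so the total probability is less than $1$.
\end{proof}

\section{Completions}

We return to Bartlett's problem, in which the entries of a sparse square $P$ may not be erased. Lemma \ref{main} protects them except in a few rows. We will iterate it until very little damage remains, and then push that damage into a small region prepared in advance. There we use the following result.

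\begin{thm}[Barber, K\"uhn, Lo, Osthus and Taylor \cite{BKLOT}; Bowditch and Dukes \cite{BD}]\label{dense}
Let $u$ be sufficiently large, and let $G$ be a tripartite graph with parts of size $u$. Suppose that each vertex has equally many neighbors in the other two parts, and at least $0.97u$ in each. Then the edges of $G$ can be partitioned into triangles.
\end{thm}

\begin{thm}\label{complete}
For every $\epsilon<\frac12$ there are $\delta,C>0$ with the following property. Let $P$ be an $\epsilon$-dense partial latin square of order $n$ with $m\le\delta n^2$ entries, and let $L$ be any latin square of order $n$. Then $P$ has a completion that differs from $L$ in at most $C(m+n^{3/2})$ cells.
\end{thm}

This fails for $\epsilon=\frac12$. For even $n$, leave a cell blank, put half of the symbols in its row, and put the other half in its column. The resulting square has only $n$ entries and no completion.

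\begin{proof}
Choose $\eta>0$ sufficiently small in terms of $\epsilon$, and then $\delta$ sufficiently small in terms of $\eta$. We may assume that $P$ is nonempty, so that $n\ge\delta^{-1/2}$ is as large as we need. Implied constants may depend on $\epsilon$ and $\eta$.

\smallskip\noindent\textbf{Step 1: filling the heavy lines.}
Let $W$ be the set of lines in more than $\eta n/4$ entries of $P$. Then $|W|\le12m/(\eta n)\le\eta n/4$. We fill the lines of $W$ one at a time. Filling one line adds at most one entry to any other. So a line of $W$ that has not yet been treated has at most $\epsilon n+|W|$ entries, and a line outside $W$ has at most $\eta n/2$.

To fill $v\in W$, we need a perfect matching of uncovered edges on the neighborhood of $v$ in the leave. Both sides of this neighborhood have at least $n-\epsilon n-|W|\ge n/2$ vertices. Each line of $W$ in it has at least $(1-2\epsilon)n-2|W|>|W|$ possible partners, so these lines can be matched greedily. Every remaining vertex is adjacent to at least half of the remaining vertices on the other side, so Hall's marriage theorem finishes the matching.

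Call the resulting square $P_1$. It has $O(m)$ entries.

\smallskip\noindent\textbf{Step 2: preparing a region.}
Let $u=\lceil n^{3/4}\rceil$. Choose distinct rows $r_i$, columns $c_i$ and symbols $s_i$, for $i\in\mathbb Z_u$, uniformly at random outside $W$. Let $U$ be the set of these lines. With high probability:
\begin{itemize}
\item each line outside $W$ is joined by edges of $P_1$ to at most $\eta u$ lines of $U$ of each kind;
\item each line of $U$ lies in at most $\eta u$ triples $(r_i,c_j,s_{i+j})$ whose opposite edge is covered by $P_1$.
\end{itemize}
Indeed, for each of these counts we can reveal the lines of one kind last, one at a time, so that each contributes with conditional probability at most $2\eta/3$. Chernoff's bound then applies.

Fix such a choice. Let $B$ be the set of triples $(r_i,c_j,s_{i+j})$ that share no edge with $P_1$, and let $J$ be the graph formed by their edges. Each line of $U$ lies in at least $(1-3\eta)u$ triples of $B$.

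\smallskip\noindent\textbf{Step 3: connecting the other lines to the region.}
Call a line \emph{outer} if it is not in $U\cup W$. Let $k=\lceil n^{2/5}\rceil$. For each outer line $a$, independently choose $k$ lines of $U$ of each of the other two kinds, uniformly among those not joined to $a$ by an edge of $P_1$. Call this set $N(a)$. By Chernoff's bounds for binomial and hypergeometric variables, we may assume the following.
\begin{itemize}
\item If $a$ and $b$ are outer lines of different kinds, then $|N(a)\cap N(b)|\ge n^{0.04}$. (The mean has order $k^2/u$, which is about $n^{0.05}$.)
\item Each edge of $J$ lies within at most $2n^{0.3}$ of the sets $N(a)$.
\item In the bipartite graph $J[N(a)]$, each vertex misses at most $k/10$ vertices on the other side.
\end{itemize}

Independently, give each triple of $B$ at most one label, as follows. For each $a$ such that $N(a)$ contains an edge of the triple, the labels $(a,1)$ and $(a,2)$ each have probability $q=\eta n^{-0.3}/12$. These probabilities sum to at most $\eta$. So, with high probability, each line of $U$ lies in at least $(1-5\eta)u$ unlabeled triples of $B$.

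Let $H_i(a)$ consist of the edges of $J[N(a)]$ whose triple is labeled $(a,i)$. The edges of $J[N(a)]$ lie in distinct triples, so each is in $H_i(a)$ independently with probability $q$. We claim that, with high probability, every $H_i(a)$ has a perfect matching after any $j$ vertices are deleted from each side, for all $0\le j\le n^{0.03}$.

To see this, fix the deleted vertices and put $k'=k-j$. If there is no perfect matching, then for some $x\le(k'+1)/2$ there are $x$ vertices on one side whose neighbors lie among $x-1$ vertices on the other. This requires at least $xk'/4$ particular edges of $J$ to be absent from $H_i(a)$. The probability of failure is therefore at most
\[
2\sum_{x\ge1}k^{2x}e^{-qxk'/4}=\exp(-\Omega(n^{0.1})).
\]
There are only $\exp(O(n^{0.03}\log n))$ choices of $a$, $i$ and the deleted vertices, which proves the claim.

Fix such a labeling, and a perfect matching $M(a)$ of each $H_1(a)$. Let $F$ consist of
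\begin{itemize}
\item the entries of $P_1$;
\item the triples $\{a,x,y\}$ with $a$ outer and $xy\in M(a)$; and
\item the triples of $B$ that have no label of the form $(a,1)$.
\end{itemize}
Then $F$ is a partial latin square with $O(m+n^{3/2})$ entries. Each line lies in $O(u)$ entries of $F\setminus P_1$, so $F$ is $\eta$-tame.

\smallskip\noindent\textbf{Step 4: writing $F$ into $L$.}
Put $m_i=2^{1-i}|F|$. Starting from $L_0=L$, we construct latin squares $L_i$ with $|F\setminus L_i|\le m_i/2$.

Given $L_i$, insert the missing entries of $F$, and erase the at most three entries that conflict with each. This gives $Q_i\supseteq F$ with at most $m_i$ blank cells. If $m_i<n^{1.02}$, stop.

Otherwise, apply Lemma \ref{main} with $m_i$ in place of $m$. By \eqref{tbound}, its parameter $t$ satisfies $tn\le5\cdot10^{10}m_i$, so $t\le n/20$ by our choice of $\delta$. The lemma gives a latin square $L_{i+1}$ after $O(m_i)$ erasures. It misses at most $2t\cdot\eta n\le m_i/4$ entries of $F$, by our choice of $\eta$, as required.

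When the process stops, apply Lemma \ref{spread} to $Q_i$ and $U$. We obtain $Q\supseteq F$ in which the lines of $U\cup W$ are full and all deficiencies are at most $n^{0.03}$. So far there have been $O(\sum_im_i)=O(m+n^{3/2})$ erasures.

\smallskip\noindent\textbf{Step 5: finishing.}
Every edge of the leave $\Lambda$ of $Q$ joins two outer lines. Erase the $O(n^{3/2})$ entries of $F\setminus P_1$. This uncovers all edges from each outer line $a$ to $N(a)$, all edges of each $H_2(a)$, and all edges of the unlabeled triples of $B$.

For each edge $ab$ of $\Lambda$ in turn, insert a triple $\{a,b,x\}$ with $x\in N(a)\cap N(b)$, where $ax$ and $bx$ are still uncovered. This is possible because $2n^{0.03}<n^{0.04}$.

The uncovered edges at an outer line $a$ now go exactly to $N(a)$ with $d(a)$ vertices removed from each side, where $d(a)$ is its deficiency in $Q$. So a perfect matching in the corresponding part of $H_2(a)$ fills the line $a$. The graphs $H_2(a)$ are edge-disjoint, so we can do this for all outer lines at once.

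The leave now lies inside $U$, and it contains the edges of all unlabeled triples of $B$. Its degrees into each part are therefore at least $(1-5\eta)u$. Like every leave, it has equally many edges from each vertex to the other two parts. By Theorem \ref{dense}, it can be partitioned into triangles. Adding these gives a latin square that contains $P$ and all but $O(m+n^{3/2})$ entries of $L$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABLP} J. Allsop, C. Bowtell, T. Lesgourgues and K. Petrova, Improved bounds on completion of partial Latin squares, arXiv:2609.37877.
\bibitem{AR} N. Alon and Y. Roichman, Random Cayley graphs and expanders, \emph{Random Structures Algorithms} 5 (1994).
\bibitem{BKLOT} B. Barber, D. K\"uhn, A. Lo, D. Osthus and A. Taylor, Clique decompositions of multipartite graphs and completion of Latin squares, \emph{J. Combin. Theory Ser. A} 151 (2017).
\bibitem{Ba} P. Bartlett, Completions of $\epsilon$-dense partial Latin squares, arXiv:1205.1558.
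\bibitem{BD} F. Bowditch and P. Dukes, Fractional triangle decompositions of dense 3-partite graphs, \emph{J. Comb.} 10 (2019).
\bibitem{BHHS} M. Buci\'c, Z. He, S.-E. Huang and T. Saranurak, Disjoint paths in expanders in deterministic almost-linear time via hypergraph perfect matching, preprint (2025).
\bibitem{CL} N. Cavenagh and P. Lison\v{e}k, Planar Eulerian triangulations are equivalent to spherical Latin bitrades, \emph{J. Combin. Theory Ser. A} 115 (2008).
\bibitem{CH} A. Chetwynd and R. H\"aggkvist, Completing partial $n\times n$ Latin squares where each row, column and symbol is used at most $cn$ times, report, Stockholm University.
\bibitem{CM} D. Christofides and K. Markstr\"om, Random Latin square graphs, \emph{Random Structures Algorithms} 41 (2012).
\bibitem{Col} C. Colbourn, The complexity of completing partial Latin squares, \emph{Discrete Appl. Math.} 8 (1984).
\bibitem{DH} D. Daykin and R. H\"aggkvist, Completion of sparse partial Latin squares, in \emph{Graph Theory and Combinatorics}, Academic Press, 1984.
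\bibitem{DP} M. Delcourt and L. Postle, A proof of Nash-Williams' conjecture, arXiv:2606.11178.
\bibitem{Gu} T. Gustavsson, \emph{Decompositions of large graphs and digraphs with high minimum degree}, Ph.D. thesis, Stockholm University, 1991.
\bibitem{Hall} M. Hall, An existence theorem for Latin squares, \emph{Bull. Amer. Math. Soc.} 51 (1945).
\bibitem{Hax} P. Haxell, A condition for matchability in hypergraphs, \emph{Graphs Combin.} 11 (1995).
\bibitem{HC} H. He and G. Cheng, Fractional triangle decompositions at partite minimum degree $4n/5$, arXiv:2609.31758.
\bibitem{JP} V. Jain and H. T. Pham, Optimal thresholds for Latin squares, Steiner triple systems, and edge colorings, \emph{Proc. SODA} (2024).
\bibitem{Ke2} P. Keevash, The existence of designs II, arXiv:1802.05900.
\bibitem{Ke} P. Keevash, The optimal edge-colouring threshold, arXiv:2212.04397.
\bibitem{Ry} H. Ryser, A combinatorial theorem with an application to Latin rectangles, \emph{Proc. Amer. Math. Soc.} 2 (1951).
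\bibitem{Sm} B. Smetaniuk, A new construction on Latin squares I: a proof of the Evans conjecture, \emph{Ars Combin.} 11 (1981).
\bibitem{Tr} J. Tropp, User-friendly tail bounds for sums of random matrices, \emph{Found. Comput. Math.} 12 (2012).
\bibitem{YF} S. Yu and T. Feng, On the completion of $\epsilon$-dense partial Latin squares, arXiv:2606.31143.
\end{thebibliography}

\end{document}
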